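\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mat}{\mathrm{Mat}_{n\times n}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}

\title{The Multiplicative Inverse Eigenvalue Problem\\
for an Arbitrary Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cZ$ be an affine variety of $n\times n$ matrices over an
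algebraically closed field of any characteristic. For every monic
polynomial $p$ of degree $n$ we give a necessary and sufficient condition
for $p$ to be the characteristic polynomial of some $MZ$, $Z\in\cZ$, when
$M$ is generic. Rosenthal and Wang treated the case where $p$ is generic
too. Under their hypotheses we show that a generic $M$ misses only
polynomials whose constant term lies in a finite set, and that such
exceptions do occur. For irreducible cones, in particular for linear
spaces, we determine exactly when a generic $M$ attains all polynomials.
We also count the solutions without a nondegeneracy hypothesis.\bigskip

\noindent
{\bf Keywords:} Inverse eigenvalue problems, compound matrices,
compactification, multidegree.
\end{abstract}

\section{Introduction}

In an inverse eigenvalue problem one looks for a matrix with a given
spectrum inside a given family of matrices; see Chu~\cite{ch98} for a
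survey. This paper concerns families obtained by multiplying a fixed
matrix by the members of an algebraic set.

Throughout, $\F$ is an algebraically closed field of arbitrary
characteristic and $\mat$ is the space of $n\times n$ matrices over $\F$.
An affine variety $\cZ\subset\mat$ is a nonempty Zariski closed subset,
which is irreducible only when we say so. A statement holds for {\em
generic} $M$ if it holds on a nonempty Zariski open subset of $\mat$.

\begin{prob}\label{problem}
Given $M\in\mat$ and
\begin{equation}\label{poly}
p(\lambda)=\lambda^n-c_1\lambda^{n-1}+\cdots+(-1)^nc_n,
\end{equation}
find $Z\in\cZ$ with $\det(\lambda I-MZ)=p(\lambda)$.
\end{prob}

The model result is due to Friedland~\cite{fr77}. If $\cZ$ is the space of
complex diagonal matrices and no principal minor of $M$ vanishes, then
there is a solution for every $p$. Dias da Silva~\cite{di86} extended this
to algebraically closed fields. For an arbitrary irreducible $\cZ$,
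Rosenthal and Wang~\cite[Theorem~3.1]{ro01} showed that there is a
solution for generic $M$ and {\em generic} $p$ if and only if
\begin{equation}\label{RW}
\dim\cZ\geq n\quad\mbox{and}\quad\det\mbox{ is not constant on }\cZ .
\end{equation}
Their proof rests on power sums and on the surjectivity of a Jacobian. It
gives no information about any particular $p$, and it does not carry over
to all characteristics (Example~\ref{gap}). They also showed that if
$\dim\cZ=n$ and $M$ is `$\cZ$-nondegenerate', then every $p$ is attained,
and the number of solutions is the degree of the closure of $\cZ$ in a
Grassmannian~\cite[Theorem~3.3]{ro01}. However, nondegenerate matrices
need not exist (Example~\ref{sharp}). Related results on the additive
problem and on pole placement are in~\cite{he97,ki04,ro00} and, for
positive characteristic, in~\cite{go09}.

Our main result (Theorem~\ref{main}) removes the genericity of $p$. For
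every $\cZ$ and every $p$ it decides whether Problem~\ref{problem} is
solvable for generic $M$. The answer depends on $p$ only through the
number of its nonzero roots. For $p(0)\neq0$ and irreducible $\cZ$ it is
condition~\eqref{RW}; for $p(0)=0$ it involves the kernels and images of
the singular members of $\cZ$. Under~\eqref{RW}, a single generic $M$
attains all $p$ whose constant term avoids a finite set.

One would like a single generic $M$ to attain all $p$, as in Friedland's
theorem. For irreducible cones, and hence for all linear spaces,
Corollary~\ref{onto} gives a necessary and sufficient condition for this:
it happens as soon as each $p$ separately is attained for generic $M$.
Example~\ref{sharp} disproves the same statement for general varieties,
and even for affine subspaces. Theorem~\ref{count} gives the number of
solutions when $\dim\cZ=n$.

Our tool is a compactification which records the minors of each size in a
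separate projective space, as in the theory of complete collineations.
Thomsen~\cite{th05} and He and Thomsen~\cite{ht05} used compactifications
of this kind for semisimple groups. They showed that the fibers of the
Steinberg map, which for $SL_n$ is the characteristic polynomial, all have
the same boundary, and this boundary is described
in~\cite[Theorem~7.3]{ht05}. Proposition~\ref{infinity} is a counterpart
for matrices of any rank and of varying determinant, where the boundary
does depend on $p$. It uses a dimension count in the manner of
Kleiman~\cite{kl74}. Our proofs do not rely on these papers, and use only
standard facts on dimensions of fibers and on intersection numbers.

\section{Preliminaries}

Let $C_i(A)=\Lambda^iA$ be the $i$-th compound matrix of $A$, formed by
its $i\times i$ minors. We have $C_i(AB)=C_i(A)C_i(B)$, and $\tr C_i(A)$
is the $i$-th elementary symmetric function of the eigenvalues of $A$. So
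Problem~\ref{problem} is the system
\begin{equation}\label{system}
\tr\bigl(C_i(M)C_i(Z)\bigr)=c_i,\qquad i=1,\dots,n.
\end{equation}
We write $\psi_M(Z)=\det(\lambda I-MZ)$ for the eigenvalue assignment map,
and $\cZ^{(k)}$ for the set of matrices of rank exactly $k$ in $\cZ$.

For $0\leq r\leq n$ let $\cP_r$ be the set of polynomials~\eqref{poly}
with exactly $r$ nonzero roots, counted with multiplicity. Thus
$\cP_0=\{\lambda^n\}$. For $r\geq1$ the set $\cP_r$ is defined by
$c_r\neq0$ and $c_{r+1}=\cdots=c_n=0$, and $c_r$ is the product of the
nonzero roots. For a finite set $\Gamma\subset\F$ put
\[
\cP_0(\Gamma)=\cP_0,\qquad
\cP_r(\Gamma)=\{p\in\cP_r\mid c_r\notin\Gamma\}\quad(r\geq1).
\]

We need three lemmas on minors. The first one is classical.

\begin{lem}\label{compound}
Let $Z$ and $Z'$ have rank $k\geq1$.
\begin{itemize}
\item[(a)] $C_k(Z)$ and $C_k(Z')$ are proportional if and only if $Z$ and
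$Z'$ have the same kernel and the same image.
\item[(b)] If $1\leq i<k$ and $C_i(Z)$, $C_i(Z')$ are proportional, then
so are $Z$, $Z'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $1\leq i\leq k$. The line spanned by $C_i(Z)$ determines $\ker Z$,
because $Zv=0$ if and only if $Zv\wedge Zv_2\wedge\cdots\wedge Zv_i=0$ for
all $v_2,\dots,v_i$. It also determines $Z(V)$ for every $i$-dimensional
subspace $V$ with $V\cap\ker Z=0$, because
$\Lambda^i(Z(V))=C_i(Z)(\Lambda^iV)$. Taking $i=k$ gives one direction
of~(a). The other holds since $C_k(Z)$ is induced by a map between the
lines $\Lambda^k(\F^n/\ker Z)$ and $\Lambda^k(\im Z)$.

If $i<k$ and $Zv\neq0$, then $\F Zv$ is the intersection of the above
spaces $Z(V)$ with $v\in V$. So in~(b) we have $\F Z'v=\F Zv$ for all $v$.
Hence $Z$ and $Z'$ differ by an automorphism of $\F^n/\ker Z$ which
preserves every line, and such an automorphism is a scalar.
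\end{proof}

The next proof selects the antidiagonal term of a minor, a device familiar
from Gr\"obner bases of determinantal ideals~\cite{st90}.

\begin{lem}\label{minors}
Let $J\subset\{1,\dots,n\}$. For $i\in J$ let $f_i(M)$ be a sum of
distinct principal $i\times i$ minors of $M$, one of which is the leading
principal minor. Then every fiber of $f=(f_i)_{i\in J}:\mat\to\F^{J}$ has
dimension at most $n^2-|J|$.
\end{lem}

\begin{proof}
Give the entry $m_{ab}$ of $M$ the weight $ab$. A term of $f_i$ is
determined by indices $a_1<\cdots<a_i$ and a permutation $\pi$ of
$\{1,\dots,i\}$. By $a_j\geq j$ and the rearrangement inequality, its
weight satisfies
\[
\sum_{j=1}^i a_ja_{\pi(j)}\ \geq\ \sum_{j=1}^i j\,\pi(j)\ \geq\
\sum_{j=1}^i j(i+1-j)=:w_i .
\]
Equality holds throughout only if $a_j=j$ and $\pi(j)=i+1-j$ for all $j$.
Therefore
$g_i(M,\tau)=\tau^{-w_i}f_i\bigl((\tau^{ab}m_{ab})_{a,b}\bigr)$ is a
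polynomial, homogeneous in $M$, and
\[
g_i(M,0)=\pm\prod_{a+b=i+1}m_{ab}.
\]
Let $V_\tau$ be the cone $\{M\mid g_i(M,\tau)=0,\ i\in J\}$. The monomials
$g_i(M,0)$ involve disjoint sets of variables, so $\dim V_0=n^2-|J|$. The
dimension of a cone is its local dimension at the vertex. By upper
semicontinuity of the local dimension of fibers, $\dim V_\tau\leq n^2-|J|$
for some $\tau\neq0$. This $V_\tau$ is isomorphic to $f^{-1}(0)$.

Finally, the set of points at which the fiber of $f$ has local dimension
greater than $n^2-|J|$ is closed and stable under multiplication by
$\F^*$. It does not contain $0$, so it is empty.
\end{proof}

\begin{lem}\label{arc}
Let $Z(t)$ be an $n\times n$ matrix of rank $k\geq1$ over the Laurent
series field $\F((t))$. For $1\leq i\leq k$ write
\[
C_i(Z(t))=t^{s_i}\bigl(L_i+O(t)\bigr),
\]
where $L_i$ is a nonzero matrix over $\F$.
\begin{itemize}
\item[(a)] If $s_1<0$ and $s_r\leq0$, then $s_i<0$ for $1\leq i<r$.
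\item[(b)] For $J\subset\{1,\dots,k\}$ and $\gamma_i\in\F$, the set
\[
\{M\in\mat\mid\tr(C_i(M)L_i)=\gamma_i\mbox{ for }i\in J\}
\]
has dimension at most $n^2-|J|$.
\end{itemize}
\end{lem}

\begin{proof}
The Smith normal form gives
\[
Z(t)=P(t)\operatorname{diag}(t^{e_1},\dots,t^{e_k},0,\dots,0)\,Q(t),
\qquad e_1\leq\cdots\leq e_k,
\]
with $P,Q$ invertible over $\F[[t]]$. Thus $s_i=e_1+\cdots+e_i$. If
$e_1<0$ and $s_i\geq0$, then $e_i>0$, and hence $s_j>0$ for all $j>i$.
This proves~(a).

Moreover $L_i=C_i(P(0))\,\Pi_i\,C_i(Q(0))$, where $\Pi_i$ is a diagonal
matrix of zeros and ones whose entry indexed by $\{1,\dots,i\}$ is $1$. So
$\tr(C_i(M)L_i)=f_i(Q(0)MP(0))$ with $f_i$ as in Lemma~\ref{minors},
and~(b) follows.
\end{proof}

We now compactify the system~\eqref{system}. For the rest of this section
fix $0\leq r\leq k\leq n$ with $k\geq1$, and an irreducible closed subset
$\cY$ of $\cZ^{(k)}$ with $\dim\cY=k$. Put $\PP_0=\PP(\F\oplus\mat)$ and
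$\PP_i=\PP(\F\oplus\operatorname{End}\Lambda^i\F^n)$ for $1\leq i\leq k$.
Define morphisms $\phi_i:\cZ^{(k)}\to\PP_i$ by
\begin{equation}\label{phi}
\phi_0(Z)=[1:Z],\qquad
\phi_i(Z)=\begin{cases}
[1:C_i(Z)]&\mbox{if }1\leq i\leq r,\\
[0:C_i(Z)]&\mbox{if }r<i\leq k.
\end{cases}
\end{equation}
Together they embed $\cY$ in $\PP_0\times\cdots\times\PP_k$. Let
$\bar\cY$ be the closure of the image, and write its points as
$x=(x_0,\dots,x_k)$ with $x_i=[u_i:X_i]$. The {\em part at infinity}
$\cY_\infty=\{x\in\bar\cY\mid u_0=0\}$ has dimension at most $k-1$. For
invertible $M$ and $p\in\cP_r$ consider on $\bar\cY$ the equations
\begin{equation}\label{closed}
\tr\bigl(C_i(M)X_i\bigr)=c_iu_i,\qquad i=1,\dots,k.
\end{equation}
The $i$-th one requires $x_i$ to lie on a hyperplane of $\PP_i$.

\begin{lem}\label{finite}
If $x\in\bar\cY$ satisfies~\eqref{closed} and $x_0=[1:Z]$, then $Z\in\cZ$
and $\psi_M(Z)=p$.
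\end{lem}

\begin{proof}
The matrix $Z$ lies in the closure of $\cY$ in $\mat$. So it belongs to
$\cZ$ and has rank at most $k$, which gives~\eqref{system} for $i>k$. For
$i\leq r$ the map $\phi_i$ extends to all of $\mat$, so $x_i=[1:C_i(Z)]$
and~\eqref{closed} gives~\eqref{system}. For $r<i\leq k$ we have $u_i=0$
and $X_i\neq0$. Linear dependence is a closed condition, so $C_i(Z)$ is a
multiple of $X_i$, possibly zero. Hence $\tr(C_i(M)C_i(Z))=0=c_i$.
\end{proof}

The next two propositions produce a solution of~\eqref{closed} and keep it
away from infinity. The first is a statement on the positivity of a
multidegree; see~\cite{ca20} for a general criterion.

\begin{pr}\label{exist}
Assume that $\phi_k$ is not constant on $\cY$. If $r=0$, assume also that
$0\notin\cZ$. Then for any hyperplanes $H_i\subset\PP_i$, $1\leq i\leq k$,
there is an $x\in\bar\cY$ with $x_i\in H_i$ for all these $i$.
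\end{pr}

\begin{proof}
Let $\cW\subset\cY$ be closed and irreducible of dimension $i$. We claim
that $\phi_i$ is not constant on $\cW$ if $i\geq1$. For $i=k$ this is the
hypothesis. Suppose that $1\leq i<k$ and that $\phi_i$ is constant on
$\cW$. By Lemma~\ref{compound}(b), $\cW$ lies in a line through the
origin. So $i=1$ and $\cW$ is dense in this line, whence $0\in\cZ$ and
$r\geq1$. But then $\phi_1$ is injective, a contradiction.

We now show by induction on $i$ that the closure $\bar\cW$ of any such
$\cW$ in $\bar\cY$ contains a point with $x_j\in H_j$ for $1\leq j\leq i$.
For $i=0$ there is nothing to prove. For $i\geq1$ consider the closed set
\[
S=\{x_i\mid x\in\bar\cW,\ x_j\in H_j\mbox{ for }1\leq j<i\}\subset\PP_i .
\]
By the claim, $\phi_i(\cW)$ is a constructible set of positive dimension.
A generic hyperplane $H\subset\PP_i$ therefore meets it without containing
it. Then $\cW\cap\phi_i^{-1}(H)$ has a component of dimension $i-1$, and
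the induction hypothesis for this component gives $S\cap H\neq\emptyset$.
A closed set which meets a generic hyperplane has positive dimension, so
$S$ meets $H_i$ as well. The case $i=k$ is the proposition.
\end{proof}

\begin{pr}\label{infinity}
For generic $M$ there is a finite set $\Gamma\subset\F$, depending on $M$,
such that for every $p\in\cP_r(\Gamma)$ the system~\eqref{closed} has no
solution in $\cY_\infty$.
\end{pr}

\begin{proof}
Let $x\in\cY_\infty$. Choose an irreducible curve in $\bar\cY$ which
passes through $x$ and meets the open subset $\cY$. A local parameter on
its normalization gives an $\F((t))$-valued point $Z(t)$ of $\cY$ with
limit $x$. It has rank $k$, and we use the notation of Lemma~\ref{arc}.
Since $u_0=0$, we have $s_1<0$. For $1\leq i\leq k$,
\[
x_i=\begin{cases}
[0:L_i]&\mbox{if $i>r$ or $s_i<0$},\\
[1:L_i]&\mbox{if $i\leq r$ and $s_i=0$},\\
[1:0]&\mbox{if $i\leq r$ and $s_i>0$}.
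\end{cases}
\]
By Lemma~\ref{arc}(a), $x$ therefore lies in one of the following three
locally closed subsets of $\cY_\infty$, none of which depends on $M$ or on
$p\in\cP_r$:
\begin{itemize}
\item[$A$:] $u_1=\cdots=u_k=0$. This is the case $r=0$ or $s_r<0$.
\item[$B$:] $u_r\neq0$, $X_r\neq0$, and $u_i=0$ for $i\neq r$. This is the
case $r\geq1$, $s_r=0$.
\item[$D$:] $x_r=[1:0]$. This is the case $r\geq1$, $s_r>0$.
\end{itemize}
For $r=0$ we take $B=D=\emptyset$. On $D$ the $r$-th equation
of~\eqref{closed} fails, because $c_r\neq0$. Consider the incidence sets
\begin{align*}
I_A&=\{(x,M)\in A\times\mat\mid\tr(C_i(M)X_i)=0,\ 1\leq i\leq k\},\\
I_B&=\{(x,M)\in B\times\mat\mid\tr(C_i(M)X_i)=0,\ 1\leq i\leq k,\
i\neq r\}.
\end{align*}
At a point $x\in A\cup B$ each $X_i$, $1\leq i\leq k$, is a nonzero
multiple of $L_i$. So Lemma~\ref{arc}(b) bounds the fibers over $x$, and
\begin{align*}
\dim I_A&\leq(k-1)+(n^2-k)=n^2-1,\\
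\dim I_B&\leq(k-1)+(n^2-k+1)=n^2 .
\end{align*}
Over a generic $M$ the fiber of $I_A$ is thus empty and the fiber of $I_B$
is finite. Let $\Gamma$ be the set of values of $\tr(C_r(M)X_r)/u_r$ on
the latter fiber. A solution of~\eqref{closed} in $\cY_\infty$ has to lie
in this fiber, and its $r$-th equation then says that $c_r\in\Gamma$.
\end{proof}

\section{New Results}

The condition in our main theorem is the following one.

\begin{de}\label{adm}
Let $0\leq r\leq k\leq n$. An irreducible component $\cY$ of $\cZ^{(k)}$
is called {\em $r$-variable} in each of these cases:
\begin{itemize}
\item $k>r$ and the pair $(\ker Z,\im Z)$ is not constant on $\cY$;
\item $k=r\geq1$ and $C_r(Z)$ is not constant on $\cY$;
\item $k=r=0$, so that $\cY=\{0\}$.
\end{itemize}
The integer $r$ is {\em admissible} for $\cZ$ if, for some $k\geq r$, the
set $\cZ^{(k)}$ has an $r$-variable component of dimension at least $k$.
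\end{de}

For $k\geq1$, Lemma~\ref{compound}(a) shows that a component is
$r$-variable if and only if the map $\phi_k$ of~\eqref{phi} is not
constant on it.

\begin{theorem}\label{main}
Let $\cZ\subset\mat$ be an affine variety over an algebraically closed
field of any characteristic, and let $0\leq r\leq n$. The following are
equivalent.
\begin{itemize}
\item[(i)] $r$ is admissible for $\cZ$.
\item[(ii)] For generic $M$ there is a finite set $\Gamma\subset\F$ such
that Problem~\ref{problem} is solvable for all $p\in\cP_r(\Gamma)$.
\item[(iii)] For every $p\in\cP_r$, Problem~\ref{problem} is solvable for
generic $M$.
\item[(iv)] For some $p\in\cP_r$, Problem~\ref{problem} is solvable for
generic $M$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $r=0$ and $0\in\cZ$, take $Z=0$. Otherwise there
are $k\geq\max(r,1)$ and a component of $\cZ^{(k)}$, of dimension at least
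$k$, on which $\phi_k$ is not constant. Inside this component join two
points with different values of $\phi_k$ by an irreducible curve, and
choose an irreducible closed subset $\cY$ of dimension $k$ containing the
curve. Let $M$ be invertible and generic in the sense of
Proposition~\ref{infinity}, let $\Gamma$ be the set given there, and let
$p\in\cP_r(\Gamma)$. By Proposition~\ref{exist} the system~\eqref{closed}
has a solution in $\bar\cY$. It does not lie in $\cY_\infty$, so
Lemma~\ref{finite} gives a solution of Problem~\ref{problem}.

(ii)$\Rightarrow$(iii). For $r=0$ the two statements coincide, so let
$r\geq1$ and fix $p\in\cP_r$. The set $S_p$ of those $M$ for which the
problem is solvable is constructible, being the projection of a closed
subset of $\cZ\times\mat$. For $\tau\in\F^*$ let $p_\tau\in\cP_r$ be the
polynomial with coefficients $\tau^{-i}c_i$ in place of $c_i$. Then
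\begin{equation}\label{scale}
\psi_M(Z)=p_\tau\iff\psi_{\tau M}(Z)=p\iff\psi_M(\tau Z)=p .
\end{equation}
Let $M$ and $\Gamma$ be as in~(ii). For all but finitely many $\tau$ we
have $\tau^{-r}c_r\notin\Gamma$, and hence $\tau M\in S_p$. So $M$ lies in
the closure of $S_p$. Thus $S_p$ is dense and constructible, and it
contains a nonempty open set.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Every solution $Z$ has rank at least $r$. There are
finitely many components of the sets $\cZ^{(k)}$, $k\geq r$. So one of
them, say $\cY\subset\cZ^{(k)}$, contains a solution for a dense set of
matrices $M$. If $k=0$, then $r=0$ is admissible. Let $k\geq1$. Applying
Lemma~\ref{arc}(b) to a constant matrix $Z\in\cY$, we see that the $M$
with $\psi_M(Z)=p$ form a set of dimension at most $n^2-k$. Hence
\[
n^2\leq\dim\{(Z,M)\in\cY\times\mat\mid\psi_M(Z)=p\}\leq\dim\cY+n^2-k,
\]
and $\dim\cY\geq k$. Suppose that $\cY$ is not $r$-variable, and fix
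$Z_0\in\cY$. If $k=r$, then $C_k(Z)=C_k(Z_0)$ on $\cY$. If $k>r$, then
$c_k=0$ and $C_k(Z)$ is a nonzero multiple of $C_k(Z_0)$ on $\cY$. In both
cases a solution in $\cY$ forces $\tr(C_k(M)C_k(Z_0))=c_k$. By
Lemma~\ref{arc}(b) this cannot hold for a dense set of $M$.
\end{proof}

For irreducible $\cZ$, the integer $n$ is admissible exactly
when~\eqref{RW} holds. The case $r=n$ is therefore the following
strengthening of~\cite[Theorem~3.1]{ro01}.

\begin{co}\label{top}
Let $\cZ$ be irreducible. In every characteristic, \eqref{RW} holds if and
only if, for generic $M$, Problem~\ref{problem} is solvable for all $p$
whose constant term lies outside a finite set depending on $M$. In this
case each $p$ with $p(0)\neq0$ is attained for generic $M$.
\end{co}

When $\cZ$ is irreducible of dimension at least $n$, the dimension
requirement in Definition~\ref{adm} can be dropped, and we can also say
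which polynomials are not attained. We call $\cZ$ a {\em cone} if it is
stable under multiplication by scalars.

\begin{theorem}\label{image}
Let $\cZ$ be irreducible with $\dim\cZ\geq n$.
\begin{itemize}
\item[(a)] $r$ is admissible if and only if some $\cZ^{(k)}$, $k\geq r$,
has an $r$-variable component.
\item[(b)] For generic $M$ there is a finite set $\Gamma$ such that
$\cP_r(\Gamma)$ is contained in $\psi_M(\cZ)$ for admissible $r$, and is
disjoint from $\psi_M(\cZ)$ for all other $r$.
\item[(c)] If $\cZ$ is a cone, then for generic $M$
\[
\psi_M(\cZ)=\bigcup_{r\ \mathrm{admissible}}\cP_r .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) The condition is necessary by definition. Conversely, let $k\geq r$ be
the largest integer for which $\cZ^{(k)}$ has an $r$-variable component.
Then kernel and image are constant on each component of $\cZ^{(j)}$ for
$j>k$. We show by descending induction that for $j\geq k$ every component
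$\cY$ of $\cZ^{(j)}$ has dimension at least $j$. The case $j=k$ then
proves~(a). Closures are taken in $\mat$.

If $j$ is the maximal rank on $\cZ$, then $\cY$ is dense in $\cZ$ and
$\dim\cY\geq n$. Otherwise $\cY$ lies in the closure of a component $\cY'$
of $\cZ^{(l)}$ for some $l>j$, for instance for the maximal rank. Choose
$l$ as small as possible. Since kernel and image are constant on $\cY'$,
its closure lies in a linear space which can be identified, preserving
ranks, with the $l\times l$ matrices. There the condition `rank less than
$l$' is a single equation. So $\cY$ lies in an irreducible closed set
$\cW\subset\cZ$ of matrices of rank less than $l$, with
\[
\dim\cW=\dim\cY'-1\geq l-1\geq j .
\]
Let $l'$ be the maximal rank on $\cW$. Then $j\leq l'<l$, and $\cW$ lies
in the closure of a component of $\cZ^{(l')}$. The minimality of $l$ gives
$l'=j$. Thus $\cW\cap\cZ^{(j)}$ is irreducible, is dense in $\cW$, and
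contains the component $\cY$. It is therefore equal to $\cY$, and
$\dim\cY\geq j$.

(b) We may treat each $r$ separately and take the union of the sets
$\Gamma$. Admissible $r$ are covered by Theorem~\ref{main}. For any other
$r$ there is no $r$-variable component, by~(a). So on each component of
$\cZ^{(k)}$ with $k>r$, the matrix $C_k(Z)$ is a nonzero multiple of a
fixed $C_k(Z_0)$. For generic $M$ the finitely many numbers
$\tr(C_k(M)C_k(Z_0))$ are nonzero, by Lemma~\ref{arc}(b). Then
$\psi_M(Z)\in\cP_r$ forces $Z\in\cZ^{(r)}$. If $r=0$, this set is empty.
If $r\geq1$, then $C_r$ takes finitely many values on it, and we let
$\Gamma$ consist of the corresponding values of $\tr(C_r(M)C_r(Z))$.

(c) Take $M$ and $\Gamma$ as in~(b), and let $p\in\cP_r$. There is a
$\tau\in\F^*$ with $p_\tau\in\cP_r(\Gamma)$. Since $\cZ$ is a cone,
\eqref{scale} shows that $p$ lies in $\psi_M(\cZ)$ if and only if $p_\tau$
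does.
\end{proof}

\begin{co}\label{onto}
Let $\cZ$ be an irreducible cone, for example a linear subspace of $\mat$.
For a generic $M$ to attain every monic polynomial of degree $n$, it is
necessary and sufficient that $\dim\cZ\geq n$ and that for each
$r=1,\dots,n$ at least one of the following holds:
\begin{itemize}
\item $\cZ$ contains a matrix of rank $r$;
\item the matrices of rank greater than $r$ in $\cZ$ have infinitely many
different kernels or infinitely many different images.
\end{itemize}
\end{co}

\begin{proof}
Surjectivity of $\psi_M$ requires $\dim\cZ\geq n$, so assume this. A cone
contains $0$, so $r=0$ is admissible. For $r\geq1$ each component of
$\cZ^{(r)}$ is stable under the connected group $\F^*$, and so $C_r$ is
not constant on it. A morphism on an irreducible variety is nonconstant if
and only if it takes infinitely many values. The two alternatives
therefore say exactly that there is an $r$-variable component. Now apply
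parts (a) and~(c) of Theorem~\ref{image}.
\end{proof}

In particular, Friedland's conclusion holds for generic $M$ on every
linear space of dimension at least $n$ which contains matrices of all
ranks. It also holds on every linear space of dimension at least $n$ which
contains an invertible matrix and whose members of rank $n-1$ have
infinitely many kernels.

We turn to the number of solutions in the critical dimension.

\begin{de}
Let $\cZ$ be irreducible of dimension $n$, with $\det$ not constant on
$\cZ$. Form $\bar\cY$ for $\cY=\cZ^{(n)}$ and $r=k=n$, and let $h_i$ be
the pullback of the hyperplane class of $\PP_i$. We put
\[
\delta(\cZ)=\deg\bigl(h_1h_2\cdots h_n\cap[\bar\cY]\bigr).
\]
\end{de}

Generic hyperplanes $H_1,\dots,H_n$ have no common point on $\cY_\infty$.
So $\delta(\cZ)$ is the number of solutions in $\cZ$ of
$\ell_i(C_i(Z))=1$, $i=1,\dots,n$, where the $\ell_i$ are {\em
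independent} generic linear forms. Here and below solutions are counted
with their intersection multiplicities on $\cZ$, as
in~\cite[Section~7.1]{fu84}. The forms in~\eqref{system} all come from one
matrix $M$, but the count is the same.

\begin{theorem}\label{count}
Let $\cZ$ be irreducible of dimension $n$, with $\det$ not constant on
$\cZ$. Then $\delta(\cZ)\geq1$. For generic $M$, and for every $p$ whose
constant term lies outside a finite set depending on $M$,
Problem~\ref{problem} has exactly $\delta(\cZ)$ solutions, counted with
multiplicities.
\end{theorem}

\begin{proof}
As $r=k=n$, all the maps $\phi_i$ extend to $\cZ$. So
$\bar\cY\setminus\cY_\infty$ is isomorphic to $\cZ$, and on this open set
the equations~\eqref{closed} are the equations~\eqref{system}. Let $M$ be
invertible and generic in the sense of Proposition~\ref{infinity}, and let
$c_n\notin\Gamma\cup\{0\}$. The solution set of~\eqref{closed} in
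$\bar\cY$ is projective and lies in the affine variety $\cZ$, so it is
finite. Thus $n$ divisors of classes $h_1,\dots,h_n$ meet properly on
$\bar\cY$, and their intersection multiplicities are positive integers
with sum $\delta(\cZ)$. The intersection is not empty, by
Proposition~\ref{exist}.
\end{proof}

We close with two examples.

\begin{ex}\label{gap}
Let $n\geq2$, and let $\cZ$ be the $n$-dimensional linear space of all
matrices
\[
\begin{bmatrix}x&v\\0&xI_{n-1}\end{bmatrix},\qquad
x\in\F,\quad v\in\F^{1\times(n-1)}.
\]
The ranks which occur are $0$, $1$ and $n$. By Theorem~\ref{image},
$\psi_M(\cZ)=\cP_0\cup\cP_1\cup\cP_n$ for generic $M$. If the
characteristic divides $n$, then $\det(MZ)=x^n\det M$ has zero
differential. In that case the Jacobian of $\psi_M$ is not onto at any
point, for any $M$, although $\psi_M$ is dominant for generic $M$.
\end{ex}

The second example shows that the set $\Gamma$ in Theorems~\ref{main}
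and~\ref{image} cannot be omitted, even if all $r$ are admissible. The
mechanism is that of an uncontrollable mode in linear systems theory.

\begin{ex}\label{sharp}
Let $n\geq3$, let $E\neq0$ be a nilpotent matrix of size $n-1$, and put
$T_x=I+xE$. Let $\cZ$ be the $n$-dimensional affine subspace of all
matrices
\[
Z(x,v)=\begin{bmatrix}x&v\\0&T_x\end{bmatrix},\qquad
x\in\F,\quad v\in\F^{1\times(n-1)}.
\]
We have $\det Z(x,v)=x$. The matrices $Z(0,v)$ have rank $n-1$ and
pairwise different images. So every $r$ is admissible, and each $p$ is
attained for generic $M$. We claim that a generic $M$ nevertheless misses
a dense subset of a hyperplane $c_n=\gamma$ with $\gamma\neq0$.

Write the last $n-1$ rows of $M$ as $[\,b\ \ N\,]$, where $b$ is a column,
and put
\[
K(x)=\det\bigl[\,b,\ NT_xb,\ \dots,\ (NT_x)^{n-2}b\,\bigr].
\]
The conditions $K(0)\neq0$ and $K(1)\neq K(0)$ are open in $M$, and they
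can be satisfied. Indeed, choose $b$ with $Eb\neq0$. Then $b$ and $T_1b$
are linearly independent, so there is a basis $b_1,\dots,b_{n-1}$ with
$b_1=b$ and $b_{n-1}=T_1b$. Setting $Nb_j=b_{j+1}$ for $j<n-1$ and
$Nb_{n-1}=0$ gives $K(0)\neq0=K(1)$.

So a generic $M$ is invertible and its polynomial $K$ has a root
$x_0\neq0$. Put $T=T_{x_0}$. The vectors $(TN)^jTb=T(NT)^jb$, $j\geq0$,
span a proper $TN$-invariant subspace of $\F^{n-1}$. Its annihilator
contains a left eigenvector $w$ of $TN$, so that $wTb=0$ and $wTN=\mu w$
for some $\mu\in\F$. For every $v$ we get
\[
[\,0\ \ w\,]\,Z(x_0,v)\,M=[\,wTb\ \ wTN\,]=\mu\,[\,0\ \ w\,].
\]
The products $ZM$ and $MZ$ have the same characteristic polynomial. Hence
every $p\in\psi_M(\cZ)$ with $c_n=x_0\det M$ vanishes at $\mu$. Since
$n\geq2$ and $c_n\neq0$, this is a nontrivial condition on
$c_1,\dots,c_{n-1}$, and the claim follows.

The $\cZ$-nondegenerate matrices of~\cite{ro01} form an open set, and
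$\psi_M$ is onto for each of them by~\cite[Theorem~3.3]{ro01}. So in this
example there are none. Theorem~\ref{count} still applies, and
$\delta(\cZ)=1$: the last equation of~\eqref{system} is linear in $x$, and
the others are then affine linear in $v$.

For $n=2$ the surface of all matrices
$\left[\begin{smallmatrix}x&v\\x^2&xv+1\end{smallmatrix}\right]$ behaves
in the same way. Every $r$ is admissible and the determinant is $x$, but
$\tr(MZ)$ does not depend on $v$ when $x=-m_{21}/m_{22}$.
\end{ex}

For varieties which are not cones, Theorem~\ref{image}(b) thus determines
the image of $\psi_M$ up to finitely many values of the last nonzero
coefficient, and these values can be true exceptions. We do not have a
criterion which singles out the nonconical varieties without exceptions.

\end{document}
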